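\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The optimal Poincar\'e inequality for marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flint, Privault and Torrisi attached to a marked temporal point process a number $\gamma$ which measures how much its Papangelou conditional intensity depends on the future. Under two moment assumptions, they proved a Poincar\'e inequality with constant $(1-\sqrt\gamma)^{-2}$ when $\gamma<1$. We determine the optimal constant for every finite $\gamma$, without moment assumptions. It equals $1/\kappa$, where $\kappa\in(0,1]$ solves $\kappa-1-\log\kappa=\gamma$, and it is attained by P\'olya processes. The other root of this equation is the optimal constant in a reverse inequality. We also prove a Poincar\'e inequality whose constant does not depend on the time horizon, and a transportation cost inequality with optimal variance factor. Applications to renewal, nonlinear Hawkes and Cox processes are given.
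\end{abstract}

\section{Introduction}

The Papangelou conditional intensity $\pi_z(\omega)$ of a point process (\cite{georgii}, \cite{NZ}) measures how likely a point at $z$ is when the rest of the configuration is $\omega$. It is also the birth rate of a reversible dynamics in which points die at rate one. A spectral gap for this dynamics amounts to a Poincar\'e inequality
\begin{equation}\label{eq:PI}
\Var(G)\le C\,\E\int\pi_z\,|D_zG|^2\,m(\d z),
\end{equation}
where $m$ is the reference measure and $D_zG$ is the change in $G$ caused by adding a point at $z$.

For point processes with times in $\R_+$ and marks in a space $E$, Flint, Privault and Torrisi \cite{FPT} introduced the parameter
\begin{equation}\label{eq:gamma}
\gamma:=\left\|\int_{\R_+\times E}\frac{\Var[\pi_{(t,x)}\mid\F_{t^-}]}{\E[\pi_{(t,x)}\mid\F_{t^-}]}\,\d t\,\nu(\d x)\right\|_{L^\infty(\PP)},
\end{equation}
which vanishes for Poisson processes. Their Theorem~3.1 gives \eqref{eq:PI} with $C=(1-\sqrt\gamma)^{-2}$ if $\gamma<1$, provided that the number of points and the integral of $\pi$ over each bounded time interval are square integrable. Here we find the best possible form of that theorem. Let $\kappa_-(\gamma)\le1\le\kappa_+(\gamma)$ be the solutions of $\kappa-1-\log\kappa=\gamma$. Our results are the following.
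\begin{itemize}
\item[$(i)$] Inequality \eqref{eq:PI} holds with $C=1/\kappa_-(\gamma)$ under the sole assumption $\gamma<\infty$, and a reverse inequality holds with $\kappa_+(\gamma)$ (Theorem~\ref{thm:main}).
\item[$(ii)$] Both constants are attained for every $\gamma$. Moreover, boundedness of the integral in \eqref{eq:gamma} cannot be relaxed to any tail condition (Theorem~\ref{thm:sharp}).
\item[$(iii)$] For processes with fading memory, \eqref{eq:PI} holds with a constant independent of the time horizon, again optimal under the stated hypothesis (Theorem~\ref{thm:memory}).
\item[$(iv)$] Under additional boundedness assumptions, the law of the process satisfies a transportation cost inequality with the optimal variance factor $1/\kappa_-(\gamma)$ (Theorem~\ref{thm:transport}).
\end{itemize}
As a consequence of $(i)$, deterministic bounds $\alpha\le\pi\le\beta$ force a Poincar\'e inequality if and only if $\int(\sqrt\beta-\sqrt\alpha)^2\,\d m<\infty$ (Corollary~\ref{cor:hellinger}). In particular, the renewal, Hawkes and Cox processes of \cite{FPT} satisfy a Poincar\'e inequality with no smallness condition on their parameters.

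For Poisson processes, \eqref{eq:PI} with $C=1$ is classical, see e.g.\ \cite{wu}. For Gibbs processes it was obtained at low activity in \cite{BCC} and \cite{KL}, and under a curvature condition in \cite{KKO}. The curvature approach has recently been developed in \cite{GJMPPS} and \cite{CW}, and entropy and transport inequalities under a Dobrushin condition are proved in \cite{EHS}. These hypotheses are of a different nature from ours (see Remark~\ref{rem:curvature}). We know of no earlier bound in terms of $\gamma$ other than that of \cite{FPT}.

Deriving functional inequalities from a Clark--Ocone formula is a well-known method (\cite{CHL}, \cite{wu}). We start from the formula of \cite{FT} and \cite{FPT}, and we take from \cite{FPT} the splitting of its integrand into a gradient term and a covariance term. The new ingredient is to balance these two terms with a random, time-dependent weight in place of a constant one. When the weight solves a suitable differential equation, one gets an exact identity whose remainder has a sign (Proposition~\ref{prop:identity}). There is an analogy with Volterra operators, $\gamma$ playing the role of a squared Hilbert--Schmidt norm. The constant of \cite{FPT} corresponds to the Neumann series, while the bound $1/\kappa_-(\gamma)\le\e^{1+\gamma}$ corresponds to Carleman's resolvent inequality, which was applied to adapted drifts on the Wiener space in \cite{UZ}.

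Section~\ref{sec:prelim} fixes the setting and describes two families of examples. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. The appendix contains the computations for the two families.

\section{Preliminaries on point processes}\label{sec:prelim}

Let $E$ be a complete separable metric space with a $\sigma$-finite Borel measure $\nu$. We write $z=(t,x)$ for a point of $\R_+\times E$, $\varepsilon_z$ for the Dirac mass at $z$, and $m(\d z):=\d t\,\nu(\d x)$. In the unmarked case, $E$ is a single point of mass one. Let $\Omega$ be the set of counting measures on $(0,\infty)\times E$ with at most one point at each time and finitely many points in each bounded time interval. Let $N$ be the identity map of $\Omega$, $(\F_t)$ its natural filtration, and $\PP$ a probability measure on $\F_\infty$. A \emph{functional} is an $\F_\infty$-measurable map $G:\Omega\to\R$, and
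\[
D_zG(\omega):=G(\omega+\varepsilon_z)-G(\omega).
\]
For the countably many times $t$ at which $\omega+\varepsilon_z\notin\Omega$, we put $D_zG(\omega):=0$. A subscript $t$ in $\E_t$, $\Var_t$ or $\Cov_t$ indicates conditioning on $\F_t$. Integrals against $m$ or $N$ are over $\R_+\times E$ by default, and $\int_{>s}$ is the integral over $(s,\infty)\times E$. We set $0/0:=0$.

\subsection{The Papangelou conditional intensity and the stochastic intensity}

We assume throughout that $N$ has a Papangelou conditional intensity. This is a measurable process $\pi\ge0$ such that
\begin{equation}\label{eq:GNZ}
\E\int X_z(N-\varepsilon_z)\,N(\d z)=\E\int X_z(N)\,\pi_z\,m(\d z)
\end{equation}
for every measurable process $X\ge0$. In particular, $N$ has almost surely no point at a given time $t$, so conditioning on $\F_{t^-}$ is the same as conditioning on $\F_t$.

Every measurable $X\ge0$ has a predictable projection $p(X)$, that is, a predictable process with $p(X)_z=\E_t[X_z]$ a.s.\ for $m$-a.e.\ $z$ \cite[Proposition~2.2]{FPT}. For signed $X$ with $p(|X|)<\infty$ a.e., it is defined by linearity. Put $\lambda:=p(\pi)$. A predictable process $u\ge0$ satisfies $u_z(N-\varepsilon_z)=u_z(N)$, so \eqref{eq:GNZ} gives $\E\int u\,\d N=\E\int u\lambda\,\d m$. If $\tau_n$ is the minimum of $n$ and the time of the $n$-th point, then $\tau_n\uparrow\infty$ and
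\begin{equation}\label{eq:loc}
\E\int\ind_{\{t\le\tau_n\}}\pi\,\d m=\E\int\ind_{\{t\le\tau_n\}}\lambda\,\d m\le n.
\end{equation}
Thus $\lambda$ is a.s.\ integrable over bounded time intervals, and it is the stochastic intensity of $N$. Note that $\pi=0$ a.e.\ on $\{\lambda=0\}$. We set $\widetilde N:=N-\lambda\,m$ and
\[
k_z:=\frac{p\bigl((\pi-\lambda)^2\bigr)_z}{\lambda_z},\qquad A_t:=\int_{[0,t]\times E}k\,\d m,
\]
so that $\gamma=\|A_\infty\|_{L^\infty(\PP)}$.

We use the martingale representation theorem \cite[Chapter~VIII, T8]{bremaud}: for a bounded functional $G$ there is a predictable process $\varphi$ such that
\begin{equation}\label{eq:rep}
\E_s[G]=\E[G]+\int_{[0,s]\times E}\varphi\,\d\widetilde N,\qquad s\ge0.
\end{equation}
The quadratic variation of this martingale is $\int_{[0,s]\times E}\varphi^2\,\d N$, and therefore
\begin{equation}\label{eq:V}
V_s:=\Var_s(G)=\E_s\int_{>s}\varphi^2\lambda\,\d m.
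\end{equation}
We take a right-continuous version of $V$. Completing the filtration causes no difficulty here, since a process which is predictable for the completion is indistinguishable from a predictable one.

\subsection{Two families of point processes}

The following two lemmas concern unmarked processes and are proved in the appendix.

Let $r:\{0,1,\dots\}\to\R_+$ be such that $r(0)>0$ and the weights $r(0)\cdots r(n-1)/n!$, $n\ge0$, are summable. Draw $S$ with law proportional to these weights, and place $S$ independent uniform points in $(0,1]$. We call the result the \emph{process with birth rates $r$}. Its density with respect to the unit Poisson process on $(0,1]$ is proportional to $r(0)\cdots r(S-1)$, so $\pi_t=r(S)\ind_{(0,1]}(t)$. Set
\[
\Phi(w):=w-1-\log w,\qquad w>0.
\]

\begin{Lemma}\label{le:count}
Let $N$ be the process with birth rates $r$, and let $c<1$.
\begin{itemize}
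\item[$(i)$] If $|r(n+1)-r(n)|\le c$ for all $n$, then $k$ is bounded and $\gamma\le\Phi(1-c)$.
\item[$(ii)$] If $r(S)=r(0)+cS$ a.s., then $\gamma=\Phi(1-c)$ and $\E[S]=(1-c)\Var(S)$.
\end{itemize}
\end{Lemma}

The second family is specified through its stochastic intensity.

\begin{Lemma}\label{le:intensity}
Let $N$ be a point process on $[0,T]$, $T<\infty$, whose stochastic intensity $\lambda$ is bounded by a constant $\bar\lambda$ and satisfies
\begin{equation}\label{eq:q}
|D_t\lambda_s(\omega)|^2\le q(s-t)\,\lambda_s(\omega),\qquad \omega\in\Omega,\quad 0<t<s\le T,
\end{equation}
for some non-negative $q\in L^1([0,T])$. Put $Q(u):=\int_0^uq(s)\,\d s$. Then $N$ has a Papangelou conditional intensity $\pi$ with $p(\pi)=\lambda$, and for $0\le u<v\le T-t$,
\[
\E_t\bigl[(\E_{t+v}[\pi_t]-\E_{t+u}[\pi_t])^2\bigr]\le\lambda_t^2\int_u^vq(s)\e^{Q(s)}\,\d s.
\]
\end{Lemma}

\section{Main results}\label{sec:results}

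\subsection{Poincar\'e inequality}

For a functional $G$ we define
\[
\D(G):=\E\int\pi\,|DG|^2\,\d m,\qquad \D_p(G):=\E\int\frac{p(\pi DG)^2}{\lambda}\,\d m,
\]
the second quantity being defined when the first is finite. The conditional Cauchy--Schwarz inequality gives $\D_p(G)\le\D(G)$. Recall that $\kappa_-(\gamma)\le1\le\kappa_+(\gamma)$ are the solutions of $\Phi(\kappa)=\gamma$.

\begin{Theorem}\label{thm:main}
Assume that $\gamma<\infty$. Then every functional $G$ with $\D(G)<\infty$ is square integrable, and
\begin{equation}\label{eq:twosided}
\kappa_-(\gamma)\Var(G)\le\D_p(G)\le\kappa_+(\gamma)\Var(G).
\end{equation}
In particular, for every $G\in L^2(\PP)$,
\begin{equation}\label{eq:poincare}
\Var(G)\le\frac1{\kappa_-(\gamma)}\,\E\int_{\R_+\times E}\pi_{(t,x)}|D_{(t,x)}G|^2\,\d t\,\nu(\d x).
\end{equation}
\end{Theorem}

\begin{remark}
For $0<u<1$ we have $\Phi((1-u)^2)=u^2-2u-2\log(1-u)>u^2$. Since $\Phi$ decreases on $(0,1]$,
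\[
1/\kappa_-(\gamma)<(1-\sqrt\gamma)^{-2},\qquad 0<\gamma<1.
\]
So \eqref{eq:poincare} is strictly stronger than \cite[Theorem~3.1]{FPT} for all these $\gamma$. At $\gamma=1$, where the earlier constant blows up, $1/\kappa_-(1)\approx6.31$. As $\gamma\to0$ we have $1/\kappa_-(\gamma)=1+\sqrt{2\gamma}+O(\gamma)$. In general $1/\kappa_-(\gamma)=\e^{1+\gamma-\kappa_-(\gamma)}$, which lies between $\e^\gamma$ and $\e^{1+\gamma}$.
\end{remark}

The next theorem shows that the constants are optimal and that the $L^\infty$ norm in \eqref{eq:gamma} is needed. All the processes in it are unmarked.

\begin{Theorem}\label{thm:sharp}
Let $0<\gamma_0<\infty$ and $\kappa_\pm:=\kappa_\pm(\gamma_0)$.
\begin{itemize}
\item[$(i)$] For any $r_0>0$, the process with birth rates $r(n)=r_0+(1-\kappa_-)n$ has $\gamma=\gamma_0$ and
\[
\D(S)=\D_p(S)=\kappa_-\Var(S)>0.
\]
For any integer $n_0\ge1$, the process with birth rates $r(n)=(\kappa_+-1)(n_0-n)^+$ has $\gamma=\gamma_0$ and $\D_p(S)=\kappa_+\Var(S)>0$.
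\item[$(ii)$] The Poincar\'e constant $1/\kappa_-$ remains optimal among the processes on $(0,1]$ with bounded $\pi$ and $\gamma\le\gamma_0$.
\item[$(iii)$] Let $\epsilon>0$ and let $\eta:[\epsilon,\infty)\to(0,1]$ be non-increasing. There is a process with $\PP(A_\infty>u)\le\eta(u)$ for all $u\ge\epsilon$ for which \eqref{eq:PI} fails for every finite $C$.
\end{itemize}
\end{Theorem}

\begin{remark}
The first process in $(i)$ is the P\'olya process, a Poisson process with a Gamma distributed rate, for which $S$ is negative binomial. For the second one, $S$ is binomial. The spectral gap of linear birth and death chains is classical \cite{KM}, and these laws are also extremal for the curvature criterion of \cite{CW}. The content of $(i)$ is that their parameter $\gamma$ is exactly $\Phi$ of the gap. By $(iii)$, smallness of $A_\infty$ in an $L^q$ norm with $q<\infty$, or in an exponential Orlicz norm, implies no Poincar\'e inequality.
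\end{remark}

Remark~3.4 of \cite{FPT} gives a Poincar\'e inequality for $\alpha\le\pi\le\beta$ when $\int(\beta-\alpha)\,\d m<1$. The exact condition is the following.

\begin{Corollary}[Locally stable processes]\label{cor:hellinger}
Let $0\le\alpha\le\beta$ be deterministic functions which are integrable on $[0,t]\times E$ for every $t$, and put
\[
\gamma^*:=\int\bigl(\sqrt\beta-\sqrt\alpha\bigr)^2\,\d m.
\]
If $\gamma^*<\infty$, every process with $\alpha\le\pi\le\beta$ has $\gamma\le\gamma^*$, and so satisfies \eqref{eq:PI} with $C=1/\kappa_-(\gamma^*)$. If $\gamma^*=\infty$, there are a Cox process with $\alpha\le\pi\le\beta$ and a bounded functional $G$ such that $\D(G)=0<\Var(G)$.
\end{Corollary}

\begin{Example}[Renewal, Hawkes and Cox processes]
A Cox process directed by a random intensity $\Lambda$ has $\pi_z=\E[\Lambda_z\mid N]$. If $\alpha\le\Lambda\le\beta$ and $\gamma^*<\infty$, Corollary~\ref{cor:hellinger} applies, even on the whole half-line. The renewal and Hawkes processes on $[0,T]$ of Corollaries~3.2 and~3.4 in \cite{FPT} have an integrable deterministic bound on $\pi$, as recorded in the proofs there. Taking $\alpha=0$, we see that they satisfy a Poincar\'e inequality without the smallness conditions imposed in those corollaries.
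\end{Example}

\begin{remark}\label{rem:curvature}
The conditions of \cite{KL}, \cite{KKO}, \cite{CW} and \cite{EHS} limit, uniformly in the configuration, the effect of one additional point on $\pi$. For the process with birth rates $r>0$, the curvature condition of \cite{CW} reads $\sup_n(r(n+1)-r(n))<1$, whereas Corollary~\ref{cor:hellinger} covers every bounded $r$. Conversely, the curvature approach applies to stationary Gibbs processes on $\R^d$, which we do not treat.
\end{remark}

\subsection{A Poincar\'e inequality uniform in the time horizon}

For a time-homogeneous model on $[0,T]$, the parameter $\gamma$ typically grows linearly with $T$. By Theorem~\ref{thm:sharp}, a bound uniform in $T$ must then use more information. It is enough to know when the uncertainty about $\pi_z$ is resolved.

\begin{Theorem}\label{thm:memory}
Let $K\in L^2(\R_+)$ be non-negative, with $\int_0^\infty K(s)\,\d s\le\varrho<1$. Assume that for a.e.\ $t$ and all $0\le u<v<\infty$, almost surely,
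\begin{equation}\label{eq:K}
\int_E\frac{\E_t\bigl[(\E_{t+v}[\pi_{(t,x)}]-\E_{t+u}[\pi_{(t,x)}])^2\bigr]}{\lambda_{(t,x)}}\,\nu(\d x)\le\int_u^vK(s)^2\,\d s.
\end{equation}
Then, whether or not $\gamma$ is finite,
\[
\Var(G)\le(1-\varrho)^{-2}\,\D(G),\qquad G\in L^2(\PP).
\]
For every $\varrho\in(0,1)$, the constant $(1-\varrho)^{-2}$ is optimal under these assumptions.
\end{Theorem}

\begin{Corollary}[Bounded stochastic intensities]\label{cor:intensity}
In the setting of Lemma~\ref{le:intensity}, put
\[
\gamma_T:=\bar\lambda\int_0^T\bigl(\e^{Q(u)}-1\bigr)\,\d u,\qquad \varrho_T:=\int_0^T\bigl(\bar\lambda\,q(u)\e^{Q(u)}\bigr)^{1/2}\,\d u.
\]
Then \eqref{eq:PI} holds with $C=1/\kappa_-(\gamma_T)$, and also with $C=(1-\varrho_T)^{-2}$ if $\varrho_T<1$.
\end{Corollary}

\begin{Example}[Nonlinear Hawkes processes]
Let $\lambda_t=\phi\bigl(\int_{(0,t)}h(t-s)\,N(\d s)\bigr)$, where $\phi\ge0$ has Lipschitz constant $\ell$.

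If $h\ge0$ is integrable and $\phi$ is non-increasing, as in \cite[Corollary~3.4]{FPT}, then $|D_t\lambda_s|\le\min(\lambda_s,\ell h(s-t))$. So Corollary~\ref{cor:intensity} applies with $q=\ell h$ and $\bar\lambda=\phi(0)$.

If instead $0<\phi_0\le\phi\le\phi_1$ and $h\in L^1(\R_+)\cap L^2(\R_+)$, with no sign or monotonicity assumption, it applies with $q=\ell^2h^2/\phi_0$ and $\bar\lambda=\phi_1$. The Poincar\'e constant is then bounded uniformly in $T$ as soon as
\[
\ell\|h\|_1\sqrt{\phi_1/\phi_0}\,\exp\bigl(\ell^2\|h\|_2^2/(2\phi_0)\bigr)<1.
\]
\end{Example}

\subsection{Transportation cost inequality}

For a measurable $g:\R_+\times E\to\R_+$ and a probability measure $\mathbb Q$ on $\Omega$, let
\[
\mathcal T_g(\mathbb Q,\PP):=\sup\bigl\{\E_{\mathbb Q}[G]-\E[G]\ :\ G\text{ bounded},\ |D_zG|\le g(z)\text{ for all }z\bigr\}.
\]
The supremum includes all bounded functionals that are $1$-Lipschitz for the distance $\int g\,\d|\omega-\omega'|$. Hence $\mathcal T_g$ dominates the dual form of the cost used in \cite{MSWW} and \cite{FPT}. We write $H(\mathbb Q\mid\PP)$ for the relative entropy and $\psi(y):=(1+y)\log(1+y)-y$.

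\begin{Theorem}\label{thm:transport}
Assume that $\gamma<\infty$, that $\lambda\le\beta$ for a deterministic function $\beta$, and that
\[
v:=\frac1{\kappa_-(\gamma)}\int g^2\beta\,\d m\qquad\text{and}\qquad M:=\bigl\|g+\sqrt{vk/\lambda}\bigr\|_{L^\infty(\PP\otimes m)}
\]
are positive and finite. Then, for every probability measure $\mathbb Q$ on $\Omega$,
\begin{equation}\label{eq:transport}
\frac v{M^2}\,\psi\Bigl(\frac Mv\,\mathcal T_g(\mathbb Q,\PP)\Bigr)\le H(\mathbb Q\mid\PP).
\end{equation}
On the class of such processes with $\gamma\le\gamma_0$, where $\gamma_0>0$, the factor $1/\kappa_-(\gamma)$ in $v$ cannot be replaced by a constant smaller than $1/\kappa_-(\gamma_0)$, whatever finite value is given to $M$.
\end{Theorem}

\begin{remark}
Theorem~3.13 of \cite{FPT} does not require $\gamma<\infty$, but its variance term involves $(\int g\beta\,\d m)^2$ as well as $\int g^2\beta\,\d m$. Only the latter appears in $v$. This matters when the expected number of points is large.
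\end{remark}

\subsection{Clark--Ocone formula and a weighted variance identity}

The proofs rest on the next two propositions. For a bounded functional $G$, with $\varphi$ as in \eqref{eq:rep}, put
\[
f:=\sqrt\lambda\,\varphi,\qquad a:=\frac{p(\pi DG)}{\sqrt\lambda},\qquad b:=\frac{p((\pi-\lambda)G)}{\sqrt\lambda}.
\]
Since $b_z=\Cov_t(\pi_z,G)/\sqrt{\lambda_z}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
b_z^2\le k_zV_t\qquad\text{a.e.\ on }\{k<\infty\}.
\end{equation}
The first proposition is the formula of \cite[Theorem~3.19]{FPT}. For bounded functionals it needs no moment assumption.

\begin{Proposition}\label{prop:CO}
For every bounded functional $G$ we have $f=a+b$, $\PP\otimes m$-almost everywhere.
\end{Proposition}

\begin{Proposition}\label{prop:identity}
Let $\gamma<\Gamma<\infty$, and let either $W_t:=\kappa_-(\Gamma-A_t)$ for all $t$, or $W_t:=\kappa_+(\Gamma-A_t)$ for all $t$. Then, for every bounded functional $G$ and every $s\ge0$, almost surely,
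\begin{equation}\label{eq:identity}
\E_s\int_{>s}a^2\,\d m-W_sV_s=\E_s\int_{>s}\frac{(a_z-W_tf_z)^2+W_t\,(k_zV_t-b_z^2)}{1-W_t}\,m(\d z).
\end{equation}
\end{Proposition}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

First let $G$ be bounded. By \eqref{eq:CS}, the numerator in \eqref{eq:identity} is non-negative. The right-hand side is therefore non-negative for the branch $\kappa_-$, where $W<1$, and non-positive for the branch $\kappa_+$, where $W>1$. Taking $s=0$ gives
\[
\kappa_-(\Gamma)\Var(G)\le\E\int a^2\,\d m\le\kappa_+(\Gamma)\Var(G),
\]
and \eqref{eq:twosided} follows on letting $\Gamma\downarrow\gamma$.

Now let $G$ be any functional with $\D(G)<\infty$, and let $G_n:=\max(-n,\min(G,n))$. Then $|DG_n|\le|DG|$, so $\Var(G_n)\le\D(G)/\kappa_-(\gamma)$. If $G'$ is an independent copy of $G$, Fatou's lemma yields
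\[
\E[(G-G')^2]\le\liminf_{n\to\infty}2\Var(G_n)<\infty.
\]
Hence $G\in L^2(\PP)$ and $\Var(G_n)\to\Var(G)$. By dominated convergence, $\D_p(G-G_n)\le\D(G-G_n)\to0$. Since $\D_p^{1/2}$ is a seminorm, we can pass to the limit in \eqref{eq:twosided}. Inequality \eqref{eq:poincare} follows from $\D_p\le\D$, and it is trivial if $\D(G)=\infty$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sharp}}

\noindent\emph{Part $(i)$.} Since $D_tS=1$ on $(0,1]$, we have $\D(S)=\D_p(S)=\E[S]>0$. It remains to apply Lemma~\ref{le:count}$(ii)$ with $c=1-\kappa_-$ and with $c=1-\kappa_+$. In the second case $S\le n_0$, so that $r(S)=r(0)+cS$ does hold.

\medskip
\noindent\emph{Part $(ii)$.} Let $c:=1-\kappa_-$ and $\epsilon,r_0>0$, and take
\[
r(n):=\min(r_0+cn,\beta),\qquad\beta:=\frac{(1+\epsilon)r_0}{1-c}.
\]
Then $\pi\le\beta$ and $\D(S)\le\beta$. By Lemma~\ref{le:count}$(i)$, $\gamma\le\gamma_0$.

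Let $S_0,S_0'$ be independent copies of the number of points for the untruncated rates $r_0+cn$. They are negative binomial, with mean $r_0/(1-c)$ and variance $r_0/(1-c)^2$. Truncation does not increase any of the weights defining the law, and it leaves them unchanged for
\[
n\le n_1:=\frac{\beta-r_0}c=\frac{r_0}{1-c}+\frac{\epsilon r_0}{c(1-c)}.
\]
Thus $\PP(S=n)\ge\PP(S_0=n)$ for $n\le n_1$, and
\[
\Var(S)\ge\tfrac12\,\E\bigl[(S_0-S_0')^2\ind_{\{S_0\le n_1,\,S_0'\le n_1\}}\bigr].
\]
The central limit theorem for $S_0$ as $r_0\to\infty$ and Fatou's lemma give
\begin{equation}\label{eq:trunc}
\liminf_{r_0\to\infty}\frac{\Var(S)}\beta\ge\frac1{(1+\epsilon)\kappa_-}.
\end{equation}
Since $\epsilon$ is arbitrary, this proves $(ii)$.

\medskip
\noindent\emph{Part $(iii)$.} We first construct a process on $(0,1]$ which has a large Poincar\'e constant, although $A_\infty$ is small with high probability. For $c,\delta\in(0,1)$ take $r(n):=\delta+c(n-1)^+$ and $G:=(S-1)^+$. By Lemma~\ref{le:count}$(i)$, $A_\infty\le\Phi(1-c)$ whatever $\delta$ is.

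Fix $c$ and let $\delta\to0$. The weights of $n=0$ and $n=1$ are $1$ and $\delta$. For $n\ge2$ the weight divided by $\delta^2$ is $\prod_{i=1}^{n-2}(\delta+ci)/n!$. This tends to $c^{n-2}/(n(n-1))$, and it is dominated by its value at $\delta=1$, which decays geometrically in $n$. Hence $\PP(S\ne0)=O(\delta)$ and $\E[G^2]=O(\delta^2)$. By \eqref{eq:GNZ} we have $\D(G)=\E[r(S)\ind_{\{S\ge1\}}]=\E[S\ind_{\{S\ge2\}}]$, so
\[
\frac{\Var(G)}{\delta^2}\to\sum_{n\ge2}\frac{n-1}n\,c^{n-2}\ge\frac1{2(1-c)},\qquad
\frac{\D(G)}{\delta^2}\to\sum_{n\ge2}\frac{c^{n-2}}{n-1}=\frac1c\log\frac1{1-c}.
\]
The ratio of these two limits tends to infinity as $c\uparrow1$. Moreover, on $\{S=0\}$ we have $\lambda_t\ge\delta$ and
\[
\Var_t(\pi_t)\le\frac{\E[(r(S)-\delta)^2]}{\PP(S=0)}=O(\delta^2),\qquad t\in(0,1].
\]
So $A_\infty=O(\delta)$ on $\{S=0\}$.

Now choose $c_j\uparrow1$ and put $u_j:=\epsilon+\sum_{i=1}^j\Phi(1-c_i)$ for $j\ge0$. On the intervals $(j-1,j]$, $j\ge1$, place independent translates of the above process with parameters $(c_j,\delta_j)$. Denote the corresponding variables by $S_j$, $G_j$ and $A^{(j)}$. We take $\delta_j$ so small that
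\[
\PP(S_j\ne0)\le2^{-j}\eta(u_j),\qquad A^{(j)}_\infty\le2^{-j}\epsilon\ \text{ on }\{S_j=0\},\qquad\frac{\Var(G_j)}{\D(G_j)}\to\infty.
\]
By independence, the processes $\pi$ and $k$ of the whole configuration agree on $(j-1,j]$ with those of the $j$-th piece. Thus \eqref{eq:PI} fails for every $C$, and $A_\infty=\sum_jA_\infty^{(j)}$. If $S_j=0$ for all $j>J$, then $A_\infty\le u_J$. So, for $u_J\le u<u_{J+1}$,
\[
\PP(A_\infty>u)\le\sum_{j>J}2^{-j}\eta(u_j)\le\eta(u).
\]
Since $u_0=\epsilon$ and $u_J\to\infty$, this covers all $u\ge\epsilon$.\hfill$\square$

\subsection{Proofs of Corollaries~\ref{cor:hellinger} and~\ref{cor:intensity}}\label{sub:cor}

\begin{proof}[Proof of Corollary~\ref{cor:hellinger}]
As in the Bhatia--Davis inequality \cite{BD}, we take the conditional expectation of $(\beta-\pi)(\pi-\alpha)\ge0$ and get $p(\pi^2)\le(\alpha+\beta)\lambda-\alpha\beta$. Hence, on $\{\lambda>0\}$,
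\[
k\le\alpha+\beta-\lambda-\frac{\alpha\beta}\lambda\le\bigl(\sqrt\beta-\sqrt\alpha\bigr)^2.
\]
So $\gamma\le\gamma^*$, and the first claim follows from Theorem~\ref{thm:main} because $\kappa_-$ is decreasing.

Suppose that $\gamma^*=\infty$, and let $\PP_\alpha,\PP_\beta$ be the Poisson laws with intensities $\alpha m$ and $\beta m$. For a bounded interval $I$, the Hellinger affinity of their restrictions to $I\times E$ is
\[
\exp\Bigl(-\frac12\int_{I\times E}(\sqrt\beta-\sqrt\alpha)^2\,\d m\Bigr).
\]
We can therefore choose disjoint bounded intervals $I_j$ with affinity at most $2^{-j}$. The minimum of two densities is at most their geometric mean. So there are events $B_j$, determined by the points in $I_j\times E$, with $\PP_\alpha(B_j)+\PP_\beta(B_j^c)\le2^{-j}$. By the Borel--Cantelli lemma, $B:=\limsup_jB_j$ satisfies $\PP_\alpha(B)=0$ and $\PP_\beta(B)=1$. By the Mecke formula, the Cox process with law $\frac12(\PP_\alpha+\PP_\beta)$ has $\pi=\alpha\ind_{B^c}+\beta\ind_B$. Adding a point affects at most one $B_j$, so $D\ind_B=0$, while $\Var(\ind_B)=1/4$.
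\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intensity}]
Lemma~\ref{le:intensity} with $u=0$ and $v=T-t$ gives $k_t\le\bar\lambda(\e^{Q(T-t)}-1)$, whence $\gamma\le\gamma_T$. The same lemma gives \eqref{eq:K} with $K=(\bar\lambda q\e^Q)^{1/2}\ind_{[0,T]}$, whose integral is $\varrho_T$. Apply Theorems~\ref{thm:main} and~\ref{thm:memory}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:memory}}

\noindent\emph{Step 1: the inequality.} By the truncation used in Subsection~\ref{sub:main}, we may assume that $G$ is bounded. Let $\bar f(t)$ and $\bar b(t)$ be the norms of $f_{(t,\cdot)}$ and $b_{(t,\cdot)}$ in $L^2(\PP\otimes\nu)$. By \eqref{eq:V}, $\int_0^\infty\bar f(t)^2\,\d t=\Var(G)$.

Fix $t$ outside a null set and $\delta>0$. For $i\ge0$ put $I_i:=(i\delta,(i+1)\delta]$ and $\Delta_i:=\E_{t+(i+1)\delta}-\E_{t+i\delta}$. Taking $u=0$ and $v\to\infty$ in \eqref{eq:K} shows that $\E_t[\pi_z^2]<\infty$ a.s.\ for $\nu$-a.e.\ $x$. By the orthogonality of martingale increments,
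\[
b_z=\sum_{i\ge0}\lambda_z^{-1/2}\,\E_t[\Delta_i\pi_z\,\Delta_iG].
\]
Also $\E[(\Delta_iG)^2]=\int_{I_i}\bar f(t+u)^2\,\d u$. The triangle inequality, the conditional Cauchy--Schwarz inequality and \eqref{eq:K} then give
\[
\bar b(t)\le\sum_{i\ge0}\Bigl(\int_{I_i}K(u)^2\,\d u\Bigr)^{1/2}\Bigl(\int_{I_i}\bar f(t+u)^2\,\d u\Bigr)^{1/2}.
\]
As $\delta\to0$, the step functions obtained by averaging $K^2$ and $\bar f(t+\cdot)^2$ over the intervals $I_i$ converge to these functions in $L^1(\R_+)$. Their square roots therefore converge in $L^2(\R_+)$, and
\[
\bar b(t)\le\int_0^\infty K(u)\bar f(t+u)\,\d u.
\]
By Minkowski's inequality, $\|b\|\le\varrho\|f\|$ in $L^2(\PP\otimes m)$. Proposition~\ref{prop:CO} now yields
\[
(1-\varrho)\sqrt{\Var(G)}=(1-\varrho)\|f\|\le\|a\|\le\sqrt{\D(G)}.
\]

\noindent\emph{Step 2: optimality.} Fix $c\in(0,\varrho)$ and $T<\infty$. For $n\ge2$ let $\chi_n$ be the projection of $\R$ onto $[-n^{1/4},n^{1/4}]$. Consider the process on $[0,T]$ with stochastic intensity
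\[
\lambda_t=n+c\sqrt n\,\chi_n(Y_{t^-}),\qquad Y_t:=\int_0^t\e^{-(t-s)}\,\d X_s,\qquad X_t:=\frac{N([0,t])-nt}{\sqrt n}.
\]
We have $|\lambda-n|\le n^{3/4}$ and $|D_t\lambda_s|\le c\,\e^{-(s-t)}$. So \eqref{eq:q} holds with $q(u)=c^2\e^{-2u}/(n-n^{3/4})$, and we may take $\bar\lambda=n+n^{3/4}$. Lemma~\ref{le:intensity} gives \eqref{eq:K} with $K=(\bar\lambda q\e^Q)^{1/2}\ind_{[0,T]}$. The integral of $K$ is at most $c+o(1)$, hence at most $\varrho$ for large $n$.

The martingale $B^n_t:=n^{-1/2}\widetilde N([0,t])$ has jumps of size $n^{-1/2}$, and its predictable quadratic variation tends to $t$. By the martingale central limit theorem \cite[Chapter~VIII]{JS}, it converges in law to a Brownian motion on $[0,T]$. Moreover,
\[
\d X_t=\d B^n_t+c\,\chi_n(Y_t)\,\d t,\qquad\d Y_t=\d X_t-Y_t\,\d t.
\]
Let $(X',Y')$ solve these equations with the identity in place of $\chi_n$. This pair is a fixed linear function of $B^n$, continuous for the uniform norm. It equals $(X,Y)$ on the event $\{\sup_{[0,T]}|Y'|\le n^{1/4}\}$, whose probability tends to one. Solving the linear system, we find that $X_T$ converges in law to a centered Gaussian variable with variance
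\[
s_T^2:=\int_0^T\Bigl(1+c\int_0^s\e^{-(1-c)u}\,\d u\Bigr)^2\d s.
\]
Hence $\liminf_n\Var(X_T)\ge s_T^2$, while $\D(X_T)=\E[N([0,T])]/n\to T$. Finally, $s_T^2/T\to(1-c)^{-2}$ as $T\to\infty$, and $c<\varrho$ is arbitrary.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:transport}}

\noindent\emph{Step 1: pathwise bounds.} Let $G$ be bounded with $|DG|\le g$, so that $|a|\le g\sqrt\lambda\le g\sqrt\beta$. For $\Gamma>\gamma$ put
\[
W_t:=\kappa_-(\Gamma-A_t),\qquad U_t:=\frac1{W_t}\int_{>t}g^2\beta\,\d m.
\]
By Proposition~\ref{prop:identity} and \eqref{eq:CS}, $V_t\le U_t$ a.s.\ for each $t$. By Proposition~\ref{prop:CO}, convexity and \eqref{eq:CS},
\[
f^2\le\frac{a^2}W+\frac{b^2}{1-W}\le\frac{g^2\beta}W+\frac{kU}{1-W}\qquad\text{a.e.}
\]
Since $\d W_t=W_t(1-W_t)^{-1}\d A_t$, see \eqref{eq:ODE} below, the integral of the right-hand side over $E$ is exactly $-\d U_t/\d t$. Thus $U$ is non-increasing and $\int f^2\,\d m\le U_0$ a.s. As $\Gamma\downarrow\gamma$ we have $U_0\to v$, so $V_t\le v$ and
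\begin{equation}\label{eq:pathwise}
\int\varphi^2\lambda\,\d m\le v\quad\text{a.s.},\qquad|\varphi|\le g+\sqrt{vk/\lambda}\le M\quad\text{a.e.\ on }\{\lambda>0\}.
\end{equation}

\noindent\emph{Step 2: the inequality.} This step combines the usual proof of Bennett's inequality for martingales with the duality argument of \cite{BG}. For $\theta\ge0$, the process
\[
\exp\Bigl(\theta\int_{[0,t]\times E}\varphi\,\d\widetilde N-\int_{[0,t]\times E}(\e^{\theta\varphi}-1-\theta\varphi)\lambda\,\d m\Bigr),\qquad t\ge0,
\]
is a non-negative local martingale, so its limit has expectation at most one. The function $y\mapsto(\e^y-1-y)/y^2$ is increasing on $\R$. Hence \eqref{eq:pathwise} gives
\[
\log\E\bigl[\e^{\theta(G-\E[G])}\bigr]\le\frac v{M^2}\bigl(\e^{\theta M}-1-\theta M\bigr).
\]
By the entropy inequality,
\[
\theta\bigl(\E_{\mathbb Q}[G]-\E[G]\bigr)-\frac v{M^2}\bigl(\e^{\theta M}-1-\theta M\bigr)\le H(\mathbb Q\mid\PP).
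\]
Taking the supremum over $G$ and $\theta$ proves \eqref{eq:transport}.

\medskip
\noindent\emph{Step 3: optimality.} Suppose that \eqref{eq:transport} holds with some positive constants $v',M'$. Let $G$ be bounded with $|DG|\le g$, and take $\d\mathbb Q=(1+\theta(G-\E[G]))\,\d\PP$ with $\theta\downarrow0$. Then $\mathcal T_g(\mathbb Q,\PP)\ge\theta\Var(G)$ and $H(\mathbb Q\mid\PP)=\theta^2\Var(G)/2+o(\theta^2)$. As $\psi(y)\sim y^2/2$ at zero, we get $\Var(G)\le v'$.

Now take the processes in the proof of Theorem~\ref{thm:sharp}$(ii)$, with $g=\ind_{(0,1]}$, so that $\int g^2\beta\,\d m=\beta$. They satisfy the assumptions, since $k$ is bounded and $r_0\le\lambda\le\beta$ on $(0,1]$. Choosing $G=\min(S,n)$ and letting $n\to\infty$ gives $\Var(S)\le v'$. The claim follows from \eqref{eq:trunc}.\hfill$\square$

\subsection{Proofs of Propositions~\ref{prop:CO} and~\ref{prop:identity}}

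\begin{proof}[Proof of Proposition~\ref{prop:CO}]
We localize the duality argument of \cite{FPT}. Let $u$ be bounded, predictable, and zero for $t>\tau_n$. By \eqref{eq:loc}, $\E\int u^2\lambda\,\d m<\infty$. So \eqref{eq:rep} and the isometry for stochastic integrals give
\[
\E\Bigl[G\int u\,\d\widetilde N\Bigr]=\E\int u\varphi\lambda\,\d m=\E\int u\sqrt\lambda\,f\,\d m.
\]
On the other hand, by \eqref{eq:GNZ},
\[
\E\Bigl[G\int u\,\d\widetilde N\Bigr]=\E\int u\bigl(\pi(G+DG)-\lambda G\bigr)\,\d m=\E\int u\sqrt\lambda\,(a+b)\,\d m.
\]
These integrals converge absolutely by \eqref{eq:loc}, since $G$ is bounded. Take $u=\ind_{\{t\le\tau_n\}}\operatorname{sign}(f-a-b)$ and let $n\to\infty$. This shows that $f=a+b$ a.e.\ on $\{\lambda>0\}$. On $\{\lambda=0\}$ all three processes vanish a.e.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
For either branch, the function $w(y):=\kappa_\pm(\Gamma-y)$ is smooth on $[0,\gamma]$ and stays away from $0$ and $1$. Differentiating $\Phi(w(y))=\Gamma-y$ gives $w'=w/(1-w)$. Hence $W=w(A)$ is adapted, bounded and absolutely continuous, and
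\begin{equation}\label{eq:ODE}
W_{t'}-W_s=\int_{(s,t']\times E}\frac{W_t}{1-W_t}\,k_z\,m(\d z),\qquad s\le t'.
\end{equation}
We have $\E\int f^2\,\d m=\Var(G)$ and $\E\int b^2\,\d m\le\E\int kV\,\d m\le\gamma\|G\|_\infty^2$. Since $a=f-b$, all the terms below are integrable.

The factor $W_tk_z/(1-W_t)$ is $\F_t$-measurable and of constant sign. So \eqref{eq:V}, Fubini's theorem and \eqref{eq:ODE} give
\begin{align}
\E_s\int_{>s}\frac{W_t}{1-W_t}\,k_zV_t\,m(\d z)
&=\E_s\int_{>s}\frac{W_t}{1-W_t}\,k_z\Bigl(\int_{>t}f^2\,\d m\Bigr)m(\d z)\notag\\
&=\E_s\int_{>s}(W-W_s)f^2\,\d m
=\E_s\int_{>s}Wf^2\,\d m-W_sV_s.\label{eq:fubini}
\end{align}
On the other hand, substituting $b=f-a$ and expanding the squares, one checks that
\[
a^2=Wf^2-\frac W{1-W}\,b^2+\frac{(a-Wf)^2}{1-W}.
\]
Integrate this over $(s,\infty)\times E$, apply $\E_s$, and replace $\E_s\int_{>s}Wf^2\,\d m$ by its value from \eqref{eq:fubini}. The result is \eqref{eq:identity}.
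\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{le:count}}

In both cases the weights decay geometrically or vanish eventually, so all the moments below are finite. Fix $t\in[0,1)$, put $s:=1-t$, and condition on $\F_t$, with $N([0,t])=j$. The conditional probability that $Y:=S-j$ equals $y$ is proportional to $s^yr(j)\cdots r(j+y-1)/y!$. Consequently
\[
\E_t[Y]=s\,\E_t[r(S)]=s\lambda_t,\qquad\E_t[Y^2]=s\,\E_t[r(S)(Y+1)],
\]
and so
\begin{equation}\label{eq:varS}
\Var_t(S)=s\lambda_t+s\Cov_t(r(S),S).
\end{equation}
In case $(i)$ we have $\Var_t(r(S))\le c^2\Var_t(S)$, and hence $\Cov_t(r(S),S)\le c\Var_t(S)$. Then \eqref{eq:varS} gives
\begin{equation}\label{eq:kcount}
\Var_t(S)\le\frac{s\lambda_t}{1-cs},\qquad k_t\le\frac{c^2s}{1-cs}\,\ind_{\{\lambda_t>0\}}.
\end{equation}
This proves $(i)$, because for every $c<1$,
\[
\int_0^1\frac{c^2s}{1-cs}\,\d s=-c-\log(1-c)=\Phi(1-c).
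\]
In case $(ii)$ the same computation gives equalities in \eqref{eq:kcount}. On the event $\{S=0\}$, which has positive probability, $\lambda_t>0$ for all $t\in(0,1)$. Hence $\gamma=\Phi(1-c)$. At $t=0$, \eqref{eq:varS} reads $(1-c)\Var(S)=\E[S]$.\hfill$\square$

\subsection{Proof of Lemma~\ref{le:intensity}}

With respect to the unit Poisson process on $[0,T]$, the law of $N$ has density
\[
L(\omega)=\exp\Bigl(\int_0^T(1-\lambda_s(\omega))\,\d s\Bigr)\prod_{s\in\omega}\lambda_s(\omega),
\]
see \cite[Chapter~VI]{bremaud}. Fix $t$ and put
\[
Z_s:=\exp\Bigl(-\int_t^sD_t\lambda_y\,\d y\Bigr)\prod_{y\in\omega,\ t<y\le s}\Bigl(1+\frac{D_t\lambda_y}{\lambda_y}\Bigr),\qquad t\le s\le T.
\]
By \eqref{eq:q}, $D_t\lambda_y=0$ whenever $\lambda_y=0$. Therefore $L(\omega+\varepsilon_t)=L(\omega)\lambda_tZ_T$ for $t\notin\omega$. The Mecke formula then shows that \eqref{eq:GNZ} holds with $\pi_t=\lambda_tZ_T$.

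The process $Z$ solves $\d Z_s=Z_{s^-}(D_t\lambda_s/\lambda_s)\,\widetilde N(\d s)$, with $Z_t=1$. By \eqref{eq:q} it is a locally square-integrable martingale, and $\d\langle Z\rangle_s\le Z_{s^-}^2\,q(s-t)\,\d s$. Let $\sigma_n$ be the first time at which $Z$ exceeds $n$. Gr\"onwall's lemma gives $\E_t[Z_{s\wedge\sigma_n}^2]\le\e^{Q(s-t)}$ for all $n$. Hence $Z$ is a square-integrable martingale with $\E_t[Z_s^2]\le\e^{Q(s-t)}$. It follows that $\E_s[\pi_t]=\lambda_tZ_s$, and in particular $p(\pi)=\lambda$. Finally,
\[
\E_t\bigl[(Z_{t+v}-Z_{t+u})^2\bigr]=\E_t\bigl[\langle Z\rangle_{t+v}-\langle Z\rangle_{t+u}\bigr]\le\int_u^vq(s)\e^{Q(s)}\,\d s,
\]
and multiplying by $\lambda_t^2$ completes the proof.\hfill$\square$

\end{document}
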